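\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\bP{\mathbf{P}}\def\bE{\mathbf{E}}
\def\one{\mathbf{1}}\def\be{\mathbf{e}}
\def\<{\langle}\def\>{\rangle}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\textbf{A criterion for the convergence of Galton-Watson}}

\noindent{\Large\textbf{branching processes with immigration}}

\bigskip

\begin{quote}
\noindent\textbf{Abstract.} We give a criterion, in terms of products
of generating functions, for the weak convergence of rescaled
multi-type Galton-Watson processes with immigration in varying
environments. No moments are assumed. The limit may explode, may have
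fixed times of discontinuity and may have a drift of unbounded
variation. The criterion is always sufficient. It is necessary
whenever the limit is non-degenerate and satisfies three conditions at
its fixed times of discontinuity, none of which can be omitted.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60J80,
60F17

\smallskip
\noindent\textbf{Keywords and phrases:} branching process with
immigration, varying environment, necessary and sufficient condition,
weak convergence, generating function.
\end{quote}

\section{Introduction}

Let $d\ge1$, and let $g=(g^1,\dots,g^d)$ and $h$ be generating
functions of probability distributions on $\N^d$, where
$\N=\{0,1,2,\dots\}$. In one generation of a \textit{Galton-Watson
branching process with immigration}, each individual of type $i$ is
replaced by a family with generating function $g^i$, and a group of
immigrants with generating function $h$ is added, all independently.
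Writing $z^x=\prod_i z_i^{x_i}$, we have
\begin{equation}\label{1.1}
\bE[z^{y(n+1)}\mid y(n)=x]=g(z)^xh(z),\qquad z\in[0,1]^d.
\end{equation}
As in Li (2006), we speak of a \textit{DBI-process} if the same pair
$(g,h)$ is used in all generations. If the pair depends on the
generation, the process is in a \textit{varying environment}.

The scaling limits of DBI-processes are the \textit{CBI-processes} of
Kawazu and Watanabe (1971); see Duffie et al.\ (2003) for $d>1$. To
allow for explosion we use the one-point compactification
$E=\R_+^d\cup\{\partial\}$ as state space. A CBI-process is absorbed
at $\partial$, and for $\lambda\in U:=(0,\infty)^d$ its transition
semigroup satisfies
\begin{equation}\label{1.2}
\int_{\R_+^d}e^{-\<\lambda,y\>}P_t(x,dy)
=\exp\Big\{-\<x,\psi_t(\lambda)\>-\int_0^tF(\psi_s(\lambda))ds\Big\},
\end{equation}
where $d\psi_t/dt=R(\psi_t)$ and $\psi_0(\lambda)=\lambda$. The
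mechanisms $R$ and $F$ are functions of L\'evy-Khintchine type,
possibly with killing terms.

Products, quotients, logarithms and inequalities of vectors will be
understood coordinatewise. Fix $b_k\in[4,\infty)^d$ with all
coordinates tending to infinity. Given DBI-processes $y_k$ with
parameters $(g_k,h_k)$ and numbers $\gamma_k\to\infty$, put
\begin{equation}\label{1.3}
R_k(\lambda)=\gamma_kb_k[1-\lambda/b_k-g_k(1-\lambda/b_k)],\qquad
F_k(\lambda)=\gamma_k[1-h_k(1-\lambda/b_k)].
\end{equation}
Our starting point is Theorem~2.1 of Li (2006).

\begin{theorem}[Li]\label{t1.1}
Let $d=1$ and $b_k=k$. Assume that $\gamma_k/k$ has a finite limit,
that $R_k$ and $F_k$ converge on $[0,\infty)$ to continuous functions
$R$ and $F$, and that the $R_k$ are uniformly Lipschitz on bounded
intervals. If $y_k(0)/k$ converges in distribution on $\R_+$, then
$y_k([\gamma_k\,\cdot\,])/k$ converges in distribution on
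$D([0,\infty),\R_+)$ to a CBI-process with mechanisms $(R,F)$.
\end{theorem}

For one type without immigration, Grimvall (1974) had found necessary
and sufficient conditions; see also Aliev and Shchurenkov (1982). With
immigration, Caballero et al.\ (2013, Corollary~7) gave sufficient
conditions that need no moments and allow explosion, and Ma (2009)
treated two types. In varying environments, Kurtz (1978) and Borovkov
(2002) proved convergence for offspring laws of finite variance.
Bansaye and Simatos (2015) allowed general offspring laws, for one
type and without immigration. They assume that the limiting drift has
finite variation and that the total variations of the discrete drifts
converge, and they describe the finite variation assumption as
intrinsic to their method. Fang et al.\ (2022) gave a condition on
generating functions, again with a drift of finite variation. Such
limit processes are constructed in Fang and Li (2022) and Li and Zhang
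(2025). Bansaye et al.\ (2019) treated independent and identically
distributed random environments. These results for varying
environments give sufficient conditions only.

In this paper we find a condition that is also necessary. Suppose that
generation $n$ of the $k$th process uses the pair $(g_{k,n},h_{k,n})$.
The transition probabilities are given by compositions of these
functions. We show that convergence is nevertheless decided by the
ordinary products
\begin{equation}\label{1.4}
\prod_{n\le\gamma_kt}h_{k,n}(z)\quad\mbox{and}\quad
\prod_{n\le\gamma_kt}\frac{1-g^i_{k,n}(z)}{1-z_i},
\qquad z=1-\lambda/b_k,\quad 1\le i\le d.
\end{equation}
If their logarithms converge in the Skorokhod sense, so do the rescaled
processes (Theorem~\ref{t2.1}). No assumption on moments or on the
variation of the drift is needed. The converse holds for
non-degenerate limits, subject to three indispensable conditions at
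fixed times of discontinuity (Theorem~\ref{t3.1}). When all starting
times and states are considered, there is an equivalence without any
side condition (Theorem~\ref{t3.2}). In the setting of
Theorem~\ref{t1.1}, pointwise convergence of $R_k$ and $F_k$ on
$(0,\infty)$ is sufficient, and it is necessary unless the limit is
deterministic up to killing (Theorem~\ref{t4.1}). We give no necessary
condition for convergence to a degenerate limit, and we do not
continue the process through a \textit{bottleneck}, that is, a time at
which one of the products of the second kind in \eqref{1.4} collapses
to zero. Bansaye and Simatos (2015) showed that the behaviour at a
bottleneck need not be determined by the limiting characteristics.

Like Bansaye and Simatos, we work with a backward equation. They also
suggested an analogy with the limit theorems for processes with
independent increments in Jacod and Shiryaev (2003, Chapter~VII), on
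which our statements are modelled. A rough drift is separated from the
rest of the backward equation in the work of Palau and Pardo (2017)
and He et al.\ (2018) on L\'evy environments. The non-expansiveness in
Lemma~\ref{l2.1} is a familiar property of Thompson's metric; see
Lemmens and Nussbaum (2012). The estimate that drives our proofs is
the Harnack inequality in the same lemma.

\section{The limit theorem}

We write $|\cdot|$ for the maximum norm, $\be_i$ for the unit vectors
and $\one=(1,\dots,1)$. On $U$ we use the metric
$\varrho(\lambda,\mu)=|\log\lambda-\log\mu|$, and on $E$ any compatible
metric $q$. Let $e_\lambda(x)=e^{-\<\lambda,x\>}$ and
$e_\lambda(\partial)=0$. Increments in time are written
$f(r,t]=f(t)-f(r)$.

Generations will be labelled by their times. For each $k$, let
$S_k\subset(0,\infty)$ have finitely many points in every bounded
interval, and attach a pair $(g_{k,s},h_{k,s})$ to each $s\in S_k$. We
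assume throughout that no offspring generating function is identically
one. Let $y_k$ be the right-continuous process that makes the
transition \eqref{1.1} with this pair at each $s\in S_k$ and is
constant in between. The rescaled process $Y_k=y_k/b_k$ lives on
$E_k=\N^d/b_k$. For $0<\lambda<b_k$ define
\begin{align*}
G_{k,s}(\lambda)&=b_k[1-g_{k,s}(1-\lambda/b_k)],\\
\ell_{k,s}(\lambda)&=\big(-\log h_{k,s}(1-\lambda/b_k),\
\log G_{k,s}(\lambda)-\log\lambda\big)\in\R^{1+d},\\
L_k(t,\lambda)&=\sum_{s\in S_k,\,s\le t}\ell_{k,s}(\lambda).
\end{align*}
The coordinates of $\R^{1+d}$ are numbered $0,\dots,d$. Up to a sign,
those of $L_k$ are the logarithms of the products \eqref{1.4}. Our
condition is the following.

\medskip
(2.A) There are a function $L:[0,\infty)\times U\to\R^{1+d}$ and
increasing homeomorphisms $\tau_k$ of $[0,\infty)$, converging locally
uniformly to the identity, such that
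\[
\lim_{k\to\infty}\sup_{t\le T}|L_k(\tau_k(t),\lambda)-L(t,\lambda)|=0,
\qquad T>0,\ \lambda\in U.
\]
The limit $L$ is c\`adl\`ag in $t$. If it is continuous in $t$, the
$\tau_k$ may be taken to be the identity.

\begin{lemma}\label{l2.1}
Let $G$ and $\ell$ be defined as above from a pair $(g,h)$ and a vector
$b$. Put $J^{ij}(\lambda)=\lambda_j\partial_jG^i(\lambda)/G^i(\lambda)$
and $c^i=1-J^{ii}$.

(i) The matrix $J(\lambda)$ is substochastic. Hence
$\varrho(G(\lambda),G(\mu))\le\varrho(\lambda,\mu)$ and
$\sum_j|\lambda_j\partial_j\ell^i|\le2c^i$ for $1\le i\le d$.

(ii) We have $c^i(\mu)\le e^{3\varrho(\lambda,\mu)}c^i(\lambda)$.

(iii) For $\lambda,\mu\le b/2$ we have
$\sum_j|\lambda_j\partial_j\ell^0|\le2\ell^0$ and
$\ell^0(\mu)\le e^{2\varrho(\lambda,\mu)}\ell^0(\lambda)$.
\end{lemma}

\begin{proof}
Let $u=\lambda/b$. Draw a family according to $g^i$ and mark its
members independently, those of type $j$ with probability $u_j$. Let
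$M$ be the event that some member is marked, and $M_j$ the event that
exactly one is marked and it has type $j$. Then
\[
\bP_u(M)=1-g^i(1-u),\qquad \bP_u(M_j)=u_j(\partial_jg^i)(1-u).
\]
Thus $J^{ij}(\lambda)=\bP_u(M_j\mid M)$, which gives (i).

Moreover $c^i(\lambda)=\bP_u(A)/\bP_u(M)$, where $A$ is the event that
two members are marked or some member of a type other than $i$ is
marked. Both $A$ and $M$ are increasing in the set of marks. If $A$
occurs, at most two of the marks suffice to ensure it, and for $M$ one
suffices. Retaining each mark with probability $a\le1$, we get
$\bP_{au}(A)\ge a^2\bP_u(A)$ and $\bP_{au}(M)\ge a\bP_u(M)$. Take
$a=e^{-\varrho(\lambda,\mu)}$ and $u'=\mu/b$. Since $u\ge au'$ and
$u'\ge au$, we obtain $\bP_u(A)\ge a^2\bP_{u'}(A)$ and
$\bP_{u'}(M)\ge a\bP_u(M)$. This proves (ii).

As a function of $v=-\log(1-u)$, the quantity $\ell^0$ is concave and
nondecreasing and vanishes at zero. So
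$\sum_jv_j\,\partial\ell^0/\partial v_j\le\ell^0$. For $u_j\le1/2$ we
have $\lambda_j\,dv_j/d\lambda_j=u_j/(1-u_j)\le2v_j$, and (iii)
follows.
\end{proof}

Below, $K$ is a compact subset of $U$, the letter $C$ denotes
constants that may depend on $K$ and $T$ but not on $k$, and estimates
are meant for all large $k$. Put
\[
B_k(t)=L_k(t,\one),\qquad
W_k(t)=L^0_k(t,\one)+\sum_{i=1}^d[L^i_k(t,\one)-L^i_k(t,\one+\be_i)].
\]
By Lemma~\ref{l2.1}(ii), the number
\begin{equation}\label{2.1}
\ell^i(\one)-\ell^i(\one+\be_i)=\int_0^1c^i(\one+x\be_i)\frac{dx}{1+x}
\in[0,\log2]
\end{equation}
is comparable to $c^i(\lambda)$ for $\lambda\in K$, with constants that
depend only on $K$. Therefore $W_k$ is nondecreasing, and the lemma
gives
\begin{equation}\label{2.2}
|L_k((r,t],\lambda)-L_k((r,t],\mu)|\le
C\,W_k(r,t]\,\varrho(\lambda,\mu),\qquad\lambda,\mu\in K.
\end{equation}
In particular the convergence in (2.A) is locally uniform in
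$\lambda$. Let $\mathscr C=C(U,\R^{1+d})$ carry the topology of locally
uniform convergence, and regard $L_k(t,\lambda\wedge(b_k/2))$ as a path
in $\mathscr C$. Then (2.A) says exactly that $L_k$ converges in
$D([0,\infty),\mathscr C)$.

Assume (2.A), and define $B$ and $W$ from $L$ by the same formulas.
Then \eqref{2.2} holds for $L$ and $W$. Taking Radon-Nikodym
derivatives for a countable dense set of $\lambda$ and extending by
continuity, we can write
$L(t,\lambda)=B(t)+\int_{(0,t]}\kappa(s,\lambda)dW(s)$. Here
$\kappa(s,\one)=0$ and $\kappa(s,\cdot)$ is Lipschitz on $K$, uniformly
in $s$. For a Borel function $f$ with $\log f$ bounded, define
\[
\int_{(r,t]}L(ds,f(s))=B(r,t]+\int_{(r,t]}\kappa(s,f(s))dW(s).
\]
This does not require $B$ to have finite variation. For $L_k$ the same
notation stands for $\sum_{s\in S_k\cap(r,t]}\ell_{k,s}(f(s))$. The
limit process will be described by the backward equation
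\begin{equation}\label{2.3}
\big(\phi_{r,t}(\lambda),\ \log\psi_{r,t}(\lambda)-\log\lambda\big)
=\int_{(r,t]}L(ds,\psi_{s,t}(\lambda)),\qquad 0\le r\le t.
\end{equation}
With $L_k$ in place of $L$, this equation is solved by
$\psi^k_{r,t}=G_{k,s_1}\circ\dots\circ G_{k,s_n}$, where
$s_1<\dots<s_n$ are the points of $S_k\cap(r,t]$, and it defines
$\phi^k_{r,t}$. Let $e^k_\lambda(x)=(1-\lambda/b_k)^{b_kx}$. By
\eqref{1.1}, the transition operators of $Y_k$ satisfy
\begin{equation}\label{2.4}
P^k_{r,t}e^k_\lambda=e^{-\phi^k_{r,t}(\lambda)}
e^k_{\psi^k_{r,t}(\lambda)}.
\end{equation}
Note that $e^k_\lambda\le e_\lambda$, and that
$e^k_\lambda(x)\to e_\lambda(x)$ uniformly in $x\in\R_+^d$ and
$\lambda\in K$.

\begin{lemma}\label{l2.2}
Suppose that (2.A) holds with $\tau_k$ the identity.

(i) For each $t$ and $\lambda$, equation \eqref{2.3} has a unique
solution for which $r\mapsto\log\psi_{r,t}(\lambda)$ is bounded and
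Borel. Moreover $(\psi^k,\phi^k)\to(\psi,\phi)$ uniformly in
$0\le r\le t\le T$ and $\lambda\in K$.

(ii) Two such limits $L$ that give the same $(\psi,\phi)$ are equal.
\end{lemma}

\begin{proof}
(i) Fix $t\le T$ and $\lambda\in K$, and put
$f_k(r)=\psi^k_{r,t}(\lambda)$. All estimates will be uniform in $t$
and $\lambda$. The vectors $\zeta(r)=(\exp B_k^i(r,t])_{1\le i\le d}$
stay in a compact subset of $U$. For $s\in S_k\cap(0,t]$ we have
$f_k(s-)=G_{k,s}(f_k(s))$, and \eqref{2.2} gives
$\varrho(G_{k,s}(\zeta(s)),\zeta(s-))\le C\Delta W_k(s)$. By
Lemma~\ref{l2.1}(i),
\[
\varrho(f_k(s-),\zeta(s-))\le\varrho(f_k(s),\zeta(s))+C\Delta W_k(s).
\]
Hence $\varrho(f_k(r),\zeta(r))\le\varrho(\lambda,\one)+CW_k(T)$, so
the $f_k$ also stay in a compact subset of $U$. The equation now gives
\begin{equation}\label{2.5}
\varrho(f_k(r),f_k(s))+\phi^k_{r,t}(\lambda)-\phi^k_{s,t}(\lambda)
\le2|B_k(r,s]|+CW_k(r,s],\qquad r\le s\le t.
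\end{equation}

Given $\eps>0$, cover $[0,T]$ by $N$ consecutive intervals
$[t_{j-1},t_j)$ on each of which $B$ and $W$ oscillate by less than
$\eps$. By \eqref{2.5}, $f_k$ is within $C\eps$ of a function
$\bar f_k$ that is constant on these intervals. Write $L_\infty=L$. The
integral of $\bar f_k$ against $L_k-L_n$ is a sum of at most $N$
increments of $L_k-L_n$, so it tends to zero as $k,n\to\infty$.
Replacing $\bar f_k$ by $f_k$ changes it by at most $C\eps$. Therefore
\[
\delta_{k,n}:=\sup_{r,t,\lambda}
\Big|\int_{(r,t]}(L_k-L_n)(ds,f_k(s))\Big|\to0
\quad\mbox{as }k,n\to\infty,
\]
the value $n=\infty$ being allowed. For finite $n$,
\[
\varrho(f_k(r),f_n(r))\le\delta_{k,n}
+C\int_{(r,t]}\varrho(f_k(s),f_n(s))dW_n(s).
\]
The set $\{r<s_1<\dots<s_m\le t\}$ has product measure at most
$W_n(T)^m/m!$, so iteration gives
$\varrho(f_k,f_n)\le\delta_{k,n}e^{CW_n(T)}$. Thus $f_k$ converges
uniformly. Since $\delta_{k,\infty}\to0$, the functions $\phi^k$
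converge as well and the limits solve \eqref{2.3}. The same iteration
proves uniqueness.

(ii) Let $L$ and $\tilde L$ give the same $(\psi,\phi)$, and put
$D=L(\cdot,\lambda)-\tilde L(\cdot,\lambda)$. As $r\uparrow t$, the
right side of \eqref{2.3} tends to $\Delta L(t,\lambda)$. So $D$ is
continuous. By \eqref{2.2} and \eqref{2.3},
\[
|D(r,t]|\le C(W+\tilde W)(r,t]\sup_{r<s\le t}
\varrho(\psi_{s,t}(\lambda),\lambda).
\]
By the limiting form of \eqref{2.5}, the supremum is at most $C\eps$
when $r$ and $t$ lie in the same interval $[t_{j-1},t_j)$. Summing over
$j$ and using the continuity of $D$, we get $|D|\le C\eps$ on $[0,T]$.
Hence $D=0$.
\end{proof}

The linear span of the constants and the functions $e_\lambda$ is dense
in $C(E)$. Approximating $q(x,y)$ uniformly by sums of products, we see
from \eqref{2.4} that for any $r_k\le t_k$,
\begin{equation}\label{2.6}
(\psi^k_{r_k,t_k},\phi^k_{r_k,t_k})\to(\mathrm{id},0)\mbox{ pointwise}
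\quad\Longrightarrow\quad
\sup_{x\in E_k}\int q(x,y)P^k_{r_k,t_k}(x,dy)\to0.
\end{equation}

\begin{theorem}\label{t2.1}
Suppose that (2.A) holds and that $Y_k(0)$ converges in distribution on
$E$. Then $Y_k$ converges in distribution on $D([0,\infty),E)$ to a
Markov process $Y$ that is absorbed at $\partial$ and has transition
operators
\begin{equation}\label{2.7}
P_{r,t}e_\lambda(x)=\exp\{-\<x,\psi_{r,t}(\lambda)\>
-\phi_{r,t}(\lambda)\},\qquad x\in\R_+^d,\ \lambda\in U,
\end{equation}
where $(\psi,\phi)$ is the solution of \eqref{2.3}.
\end{theorem}

\begin{proof}
The process $Y_k\circ\tau_k$ is of the same kind as $Y_k$, with
$L_k(\tau_k(\cdot),\cdot)$ in place of $L_k$. If it converges in
distribution, then $Y_k$ converges to the same limit. So we may assume
that $\tau_k$ is the identity.

By \eqref{2.4} and Lemma~\ref{l2.2}, formula \eqref{2.7} defines Markov
operators on $C(E)$ such that
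$\sup_{E_k}|P^k_{r,t}f-P_{r,t}f|\to0$ for every $f\in C(E)$. They
inherit the Chapman-Kolmogorov equation, and the finite-dimensional
distributions of $Y_k$ converge to those of the corresponding Markov
process. These limits are right-continuous in the time variables,
because $(\psi_{t,u},\phi_{t,u})\to(\mathrm{id},0)$ as $u\downarrow t$
by \eqref{2.5}.

It remains to prove tightness. We argue directly; see Bansaye et al.\
(2016) for general criteria allowing fixed discontinuities. Fix $T$ and
$\eps>0$. Call an interval $I\subset[0,T]$ \textit{$\eta$-quiet} if,
for all large $k$, all $r\in I$ and all $x\in E_k$,
\[
\bP\{q(Y_k(s),x)>\eps\mbox{ for some }s\in I,\ s\ge r\mid Y_k(r)=x\}
\le\eta.
\]
For each $\eta\in(0,1)$, every interval on which $B$ and $W$ oscillate
sufficiently little is $\eta$-quiet. Indeed, by \eqref{2.5} and
\eqref{2.6}, a displacement larger than $\eps/2$ between two given
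times of such an interval has probability at most $\eta/2$, uniformly
in the starting state. The Markov property at the first displacement
larger than $\eps$ then gives the bound $(\eta/2)/(1-\eta/2)\le\eta$.

Let $\sigma_0=0$ and
$\sigma_{n+1}=\inf\{t>\sigma_n:q(Y_k(t),Y_k(\sigma_n))>\eps\}$. Divide
$[0,T)$ into $N_0$ intervals that are $\frac12$-quiet. Each $\sigma_n$
is the last in its interval with conditional probability at least
$\frac12$, so $\sum_n\bP(\sigma_n<T)\le2N_0$. Next divide $[0,T)$ into
$\eta$-quiet intervals $[t_{j-1},t_j)$, $1\le j\le N$. The probability
that one of them contains two of the $\sigma_n$ is at most $2N_0\eta$.
Choose $\delta<\frac12\min_j(t_j-t_{j-1})$ such that all the intervals
$[t_{j-1},t_{j-1}+\delta]$ and $[t_j-\delta,t_j)$ are
$(\eta/N)$-quiet.

Outside an event of probability $(2N_0+2)\eta$, each $[t_{j-1},t_j)$
contains at most one $\sigma_n$, and $Y_k$ oscillates by at most
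$2\eps$ on each of the $2N$ short intervals. Cut $[0,T)$ at the points
$t_j$ and at those $\sigma_n$ whose distance from all the $t_j$ is at
least $\delta$. The resulting intervals have length at least $\delta$,
and $Y_k$ oscillates by at most $4\eps$ on each. Since $N_0$ does not
depend on $\eta$ and $E$ is compact, tightness follows from Ethier and
Kurtz (1986, Corollary~3.7.4).
\end{proof}

If almost surely neither $Y$ nor its left limits visit $\partial$, the
convergence holds on $D([0,\infty),\R_+^d)$, whose topology is the one
induced from $D([0,\infty),E)$.

\section{The converse theorem}

We call an $E$-valued random variable $X$ \textit{non-degenerate} if
$\bP(X\in\R_+^d\setminus H)>0$ for every affine hyperplane $H$. For
$d=1$ this means that its law restricted to $\R_+$ is not a multiple of
a point mass. The lemmas of this section apply equally along
subsequences. In the first two, $Y_k$ may be started at time $r_k$
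from any distribution.

\begin{lemma}\label{l3.1}
Let $r_k\le t_k$ and suppose that $(Y_k(r_k),Y_k(t_k))$ converges in
distribution to $(X,Z)$. Assume that $X$ is non-degenerate and that
$Z\ne\partial$ a.s.\ on $\{X\ne\partial\}$. Then $\psi^k_{r_k,t_k}$ and
$\phi^k_{r_k,t_k}$ converge pointwise on $U$ to finite limits $v$ and
$w$, and
\begin{equation}\label{3.1}
\bE[e_\lambda(Z)\mid X]=\exp\{-\<X,v(\lambda)\>-w(\lambda)\}
\quad\mbox{on }\{X\ne\partial\}.
\end{equation}
In particular, if $Z=X$ a.s., then $v=\mathrm{id}$ and $w=0$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and take a subsequence along which the limits $v$ and $w$
exist, possibly with infinite values. For a continuous $f\ge0$ with
compact support in $\R_+^d$, formula \eqref{2.4} gives
\[
\bE[f(X)e_\lambda(Z)]=\lim_{k\to\infty}
e^{-\phi^k_{r_k,t_k}(\lambda)}\,
\bE\big[(f\,e^k_{\psi^k_{r_k,t_k}(\lambda)})(Y_k(r_k))\big].
\]
For each $i$ we can choose $f$ supported in $\{x_i>0\}$ with
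$\bE f(X)>0$. The left side is then positive, so $v_i$ and $w$ are
finite, and \eqref{3.1} follows. Since $X$ is non-degenerate,
\eqref{3.1} determines $v$ and $w$. Hence the whole sequence converges.
\end{proof}

The next lemma passes from compositions back to products.

\begin{lemma}\label{l3.2}
Let $r_k\le t_k$ and let $X$ be non-degenerate. Suppose that
$(Y_k(u_k),Y_k(t_k))$ converges in distribution to $(X,X)$ for every
choice of $u_k\in[r_k,t_k]$. Then $L_k((r_k,t_k],\cdot)\to0$ in
$\mathscr C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l3.1}, for each $\lambda$ we have
$\psi^k_{u,t_k}(\lambda)\to\lambda$ and $\phi^k_{u,t_k}(\lambda)\to0$
uniformly in $u\in[r_k,t_k]$. The map $\psi^k_{u,t_k}$ is of the form
$G$ considered in Lemma~\ref{l2.1}, with $g$ a composition of
generating functions. Let $J_u$ be its matrix at $\lambda=\one$.
Applying \eqref{2.1} and Lemma~\ref{l2.1}(ii) to this map, we get
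\[
\eps_k:=\max_i\sup_{u\in[r_k,t_k]}(1-J_u^{ii})\to0.
\]
For $s\in S_k\cap(r_k,t_k]$, let $A_s$ be the matrix of $G_{k,s}$ at
the point $\psi^k_{s,t_k}(\one)$, and put $c_s^i=1-A_s^{ii}$. The chain
rule gives $J_{s-}=A_sJ_s$. These matrices are substochastic, so
$J_s^{ji}\le\eps_k$ for $j\ne i$, and
\[
J_{s-}^{ii}\le(1-c_s^i)J_s^{ii}+c_s^i\eps_k
\le J_s^{ii}-(1-2\eps_k)c_s^i.
\]
Summing over $s$ yields $(1-2\eps_k)\sum_sc_s^i\le\eps_k$. By
\eqref{2.1} and Lemma~\ref{l2.1}(ii) and (iii),
\[
W_k(r_k,t_k]\le C\phi^k_{r_k,t_k}(\one)+C\sum_i\sum_sc_s^i\to0.
\]
The discrete form of \eqref{2.3} and the bound \eqref{2.2} now give
$B_k(r_k,t_k]\to0$. The assertion follows from \eqref{2.2}.
\end{proof}

\begin{lemma}\label{l3.3}
Suppose that the following hold along every subsequence.

(a) If $t_k\to0$, then $L_k(t_k,\cdot)\to0$.

(b) If $r_k\le s_k\le t_k$ have a common finite limit, then along a
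further subsequence either $L_k((r_k,s_k],\cdot)\to0$ or
$L_k((s_k,t_k],\cdot)\to0$.

(c) If $s_k\in S_k$ has a finite limit, then $\ell_{k,s_k}(\one)$ is
bounded.

\noindent Then every subsequence has a further subsequence satisfying
(2.A).
\end{lemma}

\begin{proof}
Conditions (a) and (b) are Skorokhod's conditions on the moduli of
$L_k$ in $D([0,\infty),\mathscr C)$. They imply relative compactness
provided that, for each $T$, the values $L_k(t,\cdot)$ with $t\le T$
lie in a compact subset of $\mathscr C$; see Billingsley (1999,
Theorem~12.4) and Ethier and Kurtz (1986, Theorem~3.6.3). By
\eqref{2.2} and the Arzel\`a-Ascoli theorem, it is enough to bound
$x_k=(B_k,W_k)$ on $[0,T]$.

By (c) and \eqref{2.1}, the jumps of $x_k$ on $[0,T]$ are bounded by a
constant $C$. By (b), there is $\delta>0$ such that, for large $k$,
\[
\min\{|x_k(r,s]|,|x_k(s,t]|\}\le1
\quad\mbox{if }r\le s\le t\le(r+\delta)\wedge T.
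\]
Taking for $s$ the first time with $|x_k(r,s]|>1$, if there is one, we
see that $|x_k(r,t]|\le C+2$ for such $r$ and $t$. Since $x_k(0)=0$,
this gives the bound.
\end{proof}

Suppose now that $Y_k$ converges in distribution on $D([0,\infty),E)$
to some process $Y$. At a fixed time of discontinuity of $Y$, that is,
a time $t>0$ with $\bP\{Y(t-)\ne Y(t)\}>0$, we consider three
conditions.

\medskip
(3.A) The law of $Y(t-)$ is not carried by the union of $\{\partial\}$
and finitely many hyperplanes.

(3.B) The events $\{Y(t-)=\partial\}$ and $\{Y(t)=\partial\}$ coincide
a.s.

(3.C) There is no bottleneck at $t$: for some $\delta>0$, the numbers
$\ell^i_{k,s}(\one)$ with $1\le i\le d$, $s\in S_k$, $|s-t|<\delta$ and
$k$ large are bounded below.
\medskip

By Skorokhod's representation we may assume that $Y_k\to Y$ almost
surely. We use the following properties of the topology from Ethier and
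Kurtz (1986, Proposition~3.6.5), with the convention $Y(0-)=Y(0)$. If
$s_k\to t$, the only possible limit points of $Y_k(s_k)$ are $Y(t-)$
and $Y(t)$. If $Y_k(s_k)\to Y(t-)$, then $Y_k(u_k)\to Y(t-)$ whenever
$u_k\le s_k$ and $u_k\to t$. The symmetric statement holds for $Y(t)$
and $u_k\ge s_k$.

\begin{lemma}\label{l3.4}
Let $t$ be a fixed time of discontinuity at which (3.A) and (3.B) hold
and $Y(t)$ is non-degenerate. If $s_k\to t$, then along a subsequence
either $Y_k(s_k)\to Y(t-)$ a.s.\ or $Y_k(s_k)\to Y(t)$ a.s.
\end{lemma}

\begin{proof}
Write $X=Y(t-)$ and $Z=Y(t)$. Choose $t_k^-\le s_k\le t_k^+$ tending to
$t$ so slowly that $Y_k(t_k^-)\to X$ and $Y_k(t_k^+)\to Z$ in
probability. Along a subsequence,
$(Y_k(t_k^-),Y_k(s_k),Y_k(t_k^+))$ converges in distribution to a
triple, which we denote by $(X,V,Z)$, with $V\in\{X,Z\}$ a.s. It
suffices to show that $V=X$ a.s.\ or $V=Z$ a.s. Assume that
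$\bP(V\ne X)>0$.

By (3.B), Lemma~\ref{l3.1} applies to $(X,V)$ and to $(X,Z)$. Let
$(v,w)$ and $(\bar v,\bar w)$ be the limits it provides. They vanish as
$\lambda\to0$, by (3.B) and the non-degeneracy of $X$. For every
$x\in\R_+^d$, the function $e^{-\<x,v\>-w}$ is therefore the Laplace
transform of a probability measure $Q(x,\cdot)$, being a limit of such
transforms. Define $\bar Q$ in the same way. These kernels are the
conditional laws of $V$ and $Z$ given $X=x$. Moreover
$Q(x,\cdot)=\nu*\mu_x$, where $\nu$ and $\mu_x$ have Laplace transforms
$e^{-w}$ and $e^{-\<x,v\>}$, and $\mu_x$ is infinitely divisible.

We claim that $V$ is non-degenerate under $\bP(\,\cdot\mid V\ne X)$.
Otherwise there is a hyperplane $H=\{y:\<a,y\>=a_0\}$ such that
$Q(x,\{x\}\cup H)=1$ for almost all $x$ with respect to the law of $X$.
For such $x$, the image of $Q(x,\cdot)$ under $\<a,\cdot\>$ is carried
by two points, and so is each of its convolution factors. An infinitely
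divisible law with bounded support is a point mass, and for each $i$
some such $x$ has $x_i>0$. It follows that, for some $p\in\R^d$ and all
$x$, the image of $\mu_x$ is the point mass at $\<p,x\>$. The image of
$\nu$ is carried by a set $\{\eta_1,\eta_2\}$. There are two cases.

If $p\ne0$, then for almost all $x$ outside the hyperplanes
$\{\<p,x\>+\eta_j=a_0\}$ we have $Q(x,H)=0$, and hence
$Q(x,\cdot)=\delta_x$. By (3.A) these $x$ span $\R^d$ affinely. So
$v=\mathrm{id}$ and $w=0$, which contradicts $\bP(V\ne X)>0$.

If $p=0$, then for almost all $x$ outside the hyperplanes
$\{\<a,x\>=\eta_j\}$ we have $Q(x,\{x\})=0$. Given $X=x$, this forces
$Z=V\in H$, so $\bar Q(x,H)=1$. Now $\bar Q(x,H)=1$ holds if and only
if the derivative of $\<x,\bar v\>+\bar w$ in the direction $a$ is
identically $a_0$. This is an affine condition on $x$, so by (3.A) it
holds for all $x$. Then $Z$ is degenerate, a contradiction. The claim
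is proved.

Consider the probability measure with density proportional to
$q(Y_k(t_k^-),Y_k(s_k))$. Under it, $Y_k$ has the same transition
probabilities as before from time $s_k$ on. The pair
$(Y_k(s_k),Y_k(t_k^+))$ converges in distribution under these measures,
and by the claim the limit has equal and non-degenerate components.
Lemma~\ref{l3.1} and \eqref{2.6} show that
$q(Y_k(s_k),Y_k(t_k^+))\to0$ in probability under the original measure.
Hence $V=Z$ a.s.
\end{proof}

\begin{theorem}\label{t3.1}
Suppose that $Y_k$ converges in distribution on $D([0,\infty),E)$ to a
process $Y$ such that $Y(t)$ is non-degenerate for every $t\ge0$. If
$Y$ has fixed times of discontinuity, suppose that (3.A), (3.B) and
(3.C) hold at each of them. Then (2.A) holds, and $Y$ is the Markov
process of Theorem~\ref{t2.1}.
\end{theorem}

\begin{proof}
We verify the conditions of Lemma~\ref{l3.3}. Let $t$ be the limit of
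the times appearing there. If $t$ is not a fixed time of discontinuity,
then $Y_k(u_k)\to Y(t)$ a.s.\ for all $u_k\to t$. By Lemma~\ref{l3.2},
the increments of $L_k$ over intervals shrinking to $t$ tend to zero.
This gives (a), and it gives (b) and (c) at such $t$.

Let $t$ be a fixed time of discontinuity. To prove (b), apply
Lemma~\ref{l3.4} to $s_k$. In the first case of that lemma,
$Y_k(u_k)\to Y(t-)$ a.s.\ for all $u_k\in[r_k,s_k]$, and
Lemma~\ref{l3.2} gives $L_k((r_k,s_k],\cdot)\to0$. In the second case
it gives $L_k((s_k,t_k],\cdot)\to0$.

To prove (c), choose $s_k'<s_k$ with $s_k'\to t$ and
$S_k\cap(s_k',s_k]=\{s_k\}$. By Lemma~\ref{l3.4}, every subsequence has
a further one along which each of $Y_k(s_k')$ and $Y_k(s_k)$ converges
a.s.\ to $Y(t-)$ or a.s.\ to $Y(t)$. By (3.A) and (3.B),
Lemma~\ref{l3.1} applies, and it shows that $\ell_{k,s_k}(\one)$ is
bounded above. It is bounded below by (3.C) and because $\ell^0\ge0$.

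Let $L$ be any limit point of $\{L_k\}$. Theorem~\ref{t2.1}, applied
along the corresponding subsequence, shows that $Y$ has the transition
operators \eqref{2.7}. As $Y(r)$ is non-degenerate, the law of $Y$
determines $\psi_{r,t}$ and $\phi_{r,t}$. By Lemma~\ref{l2.2}(ii) it
determines $L$. Thus the whole sequence $\{L_k\}$ converges.
\end{proof}

None of the three conditions can be omitted. In the following examples
$d=1$ and $b_k=k$. In each of them $Y_k$ converges, (2.A) fails, and
only the named hypothesis of Theorem~\ref{t3.1} is violated.

\smallskip
\textit{Condition (3.A).} Let $Y_k(0)$ be uniform on $\{0,1\}$ and
$S_k=\{1,1+1/k\}$. Use the pair $(z^2,1)$ at the first time and
$((1+z)/2,z^k)$ at the second. Up to small errors the paths are
$0\to0\to1$ and $1\to2\to2$. Each path has one large jump, while $L_k$
has two.

\textit{Condition (3.B).} Let $Y_k(0)$ converge to an exponential
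variable, and use the pair $(z,(1+z^{k^2})/2)$ at both times $1$ and
$1+1/k$. The limit jumps to $\partial$ at time $1$ with probability
$3/4$, and again $L_k$ has two large jumps.

\textit{Condition (3.C).} Take the same initial laws, $S_k=\{1\}$ and
the pair $(1-(1-z)/k,(1+z^k)/2)$. Then $Y(1)$ is uniform on $\{0,1\}$,
and $L_k^1(1,\lambda)=-\log k$.
\smallskip

If all starting times and states are considered, no assumption on the
limit is needed.

\begin{theorem}\label{t3.2}
The following statements are equivalent.

(i) For each $\lambda\in U$, the function $L_k(\cdot,\lambda)$
converges locally uniformly to a continuous function.

(ii) Whenever $r_k\to r\in[0,\infty)$ and $E_k\ni x_k\to x\in\R_+^d$,
the law of $Y_k(r_k+\cdot\,)$ started from $Y_k(r_k)=x_k$ converges
weakly on $D([0,\infty),E)$.
\end{theorem}

\begin{proof}
Under (i), the shifted functions $L_k((r_k,r_k+\cdot\,],\lambda)$
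satisfy (2.A), so (ii) follows from Theorem~\ref{t2.1}.

Assume (ii), and let $r_k\le t_k$ have a common finite limit. Start
$Y_k$ at time $r_k$ from the uniform law on $d+1$ points of $E_k$ that
converge to $0,\be_1,\dots,\be_d$. The shifted processes converge in
distribution, and the initial value $X$ of the limit is non-degenerate.
By the properties of the Skorokhod topology at time zero,
$(Y_k(u_k),Y_k(t_k))$ converges in distribution to $(X,X)$ for all
$u_k\in[r_k,t_k]$. Lemma~\ref{l3.2} gives $L_k((r_k,t_k],\cdot)\to0$.
So Lemma~\ref{l3.3} applies, and every limit point $L$ is continuous.
By the first part of the proof, the limit laws in (ii) determine the
functions $\psi_{r,t}$ and $\phi_{r,t}$ associated with $L$. By
Lemma~\ref{l2.2}(ii) there is only one limit point.
\end{proof}

\section{Constant and random environments}

We first return to DBI-processes. Let $S_k=\{n/\gamma_k:n\ge1\}$ with
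$\gamma_k\to\infty$, and use the same pair $(g_k,h_k)$ in every
generation. Define $R_k$ and $F_k$ by \eqref{1.3}. Part (i) below
contains Theorem~\ref{t1.1}; for $d=1$ it is close to Caballero et al.\
(2013, Corollary~7). Part (ii) is its converse, for an arbitrary
sequence of initial laws.

\begin{theorem}\label{t4.1}
Suppose that $Y_k(0)$ converges in distribution on $E$.

(i) If $R_k$ and $F_k$ converge pointwise on $U$ to finite limits $R$
and $F$, then $Y_k$ converges in distribution on $D([0,\infty),E)$ to
the CBI-process given by \eqref{1.2}.

(ii) Conversely, if $Y_k$ converges in distribution on
$D([0,\infty),E)$ to a process $Y$, and $Y(t)$ is non-degenerate for at
least one $t\ge0$, then $R_k$ and $F_k$ converge pointwise on $U$ to
finite limits.
\end{theorem}

\begin{proof}
Here $L_k(t,\lambda)=[\gamma_kt]\ell_k(\lambda)$, where
\[
\ell_k(\lambda)=\Big(-\log\Big(1-\frac{F_k(\lambda)}{\gamma_k}\Big),\
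\log\Big(1+\frac{R_k(\lambda)}{\gamma_k\lambda}\Big)\Big).
\]
Thus $(R_k,F_k)\to(R,F)$ if and only if
$\gamma_k\ell_k(\lambda)\to(F(\lambda),R(\lambda)/\lambda)$. In that
case (2.A) holds with $L(t,\lambda)=t(F(\lambda),R(\lambda)/\lambda)$.
Equation \eqref{2.3} gives $\psi_{r,t}=\psi_{t-r}$ and
$\phi_{r,t}=\int_0^{t-r}F(\psi_s)ds$, so (i) follows from
Theorem~\ref{t2.1}.

A variable is non-degenerate exactly when its support contains $d+1$
affinely independent points of $\R_+^d$. This is an open property of
its law. Under the hypothesis of (ii), right continuity therefore
provides a time $t_1$, not a fixed time of discontinuity, at which
$Y(t_1)$ is non-degenerate. By Lemma~\ref{l3.2},
$L_k((t_1,t_1+\delta_k],\lambda)\to0$ whenever $\delta_k\downarrow0$.
If $\gamma_k|\ell_k(\lambda)|\to\infty$ along a subsequence, the choice
$\delta_k=2\gamma_k^{-1}\max\{1,|\ell_k(\lambda)|^{-1}\}$ would give
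increments of norm at least one. Hence $\gamma_k\ell_k(\lambda)$ is
bounded for each $\lambda$, and by \eqref{2.2} the sequence
$\{\gamma_k\ell_k\}$ is relatively compact in $\mathscr C$.

By (i), $Y$ is a CBI-process corresponding to each limit point $(R,F)$
of $(R_k,F_k)$. The law of $(Y(t_1),Y(t_1+t))$ determines $\psi_t$ and
$\int_0^tF(\psi_s)ds$. Their derivatives at $t=0$ are $R$ and $F$, so
the limit point is unique.
\end{proof}

For $d=1$, the only limits excluded in (ii) are those with
$Y(t)\in\{x(t),\partial\}$ a.s.\ for a deterministic function $x$. Some
exclusion is unavoidable: if $y_k(0)=0$ and $h_k\equiv1$, then
$Y_k\equiv0$ whatever $g_k$ may be.

Since (2.A) is a pathwise condition, it also applies to random
environments, with no independence between generations.

\begin{corollary}\label{c4.1}
Let the times $S_k$ and the pairs $(g_{k,s},h_{k,s})$ be random and
independent of $Y_k(0)$. Suppose that $Y_k(0)$ converges in
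distribution, and that $L_k$ converges in distribution to $L$ on
$D([0,\infty),\mathscr C)$. Then $(L_k,Y_k)$ converges in distribution
to $(L,Y)$, where, given $L$, the process $Y$ is as in
Theorem~\ref{t2.1}.
\end{corollary}

\begin{proof}
By analyticity of generating functions, $L_k$ determines the
conditional law of $Y_k$ given the environment. By Skorokhod's
representation we may assume that $L_k\to L$ a.s. Apply
Theorem~\ref{t2.1} to each realization and use bounded convergence.
\end{proof}

We end with an example of a rough drift. Let $d=1$ and $b_k=k$, and let
$(g_k,h_k,\gamma_k)$ satisfy the hypothesis of Theorem~\ref{t4.1}(i)
with $\inf_kg_k(0)>0$. For instance, for $1<\alpha<2$ the infinite
variance law $g_k(z)=z+(1-z)^\alpha/\alpha$ with
$\gamma_k=k^{\alpha-1}$ gives $R(\lambda)=-\lambda^\alpha/\alpha$. At
time $n/\gamma_k$ replace $g_k$ by $1-m_{k,n}(1-g_k)$, where
$\sup_n|m_{k,n}-1|\to0$. For large $k$ this is a generating function,
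and
\[
L^1_k(t,\lambda)=\sum_{n\le\gamma_kt}\log m_{k,n}
+[\gamma_kt]\ell^1_k(\lambda).
\]
So (2.A) holds exactly when the sums of the $\log m_{k,n}$ converge
locally uniformly to a continuous function $\beta$. The limit process
is then determined by
\[
\log\psi_{r,t}(\lambda)=\log\lambda+\beta(t)-\beta(r)
+\int_r^t\frac{R(\psi_{s,t}(\lambda))}{\psi_{s,t}(\lambda)}\,ds,\qquad
\phi_{r,t}(\lambda)=\int_r^tF(\psi_{s,t}(\lambda))\,ds.
\]
Every continuous $\beta$ with $\beta(0)=0$ arises in this way, for
example a path of fractional Brownian motion.

The example also shows that the products cannot be replaced by the sums
$\sum_{s\le t}[G_{k,s}(\lambda)-\lambda]$, which are the direct
analogue of $tR_k(\lambda)$. If
$m_{k,n}=\exp\{(-1)^n\gamma_k^{-1/4}\}$, then (2.A) holds with
$\beta=0$ and these sums diverge. If $m_{k,n}=1+(-1)^n\gamma_k^{-1/4}$,
then the sums converge to $tR(\lambda)$ and (2.A) fails.

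\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aliev, S.A. and Shchurenkov, V.M. (1982). Transitional phenomena and
the convergence of Galton-Watson processes to Ji\v{r}ina processes.
\textit{Theory Probab. Appl.} \textbf{27}, 472--485.

Bansaye, V., Caballero, M.E. and M\'el\'eard, S. (2019). Scaling limits
of population and evolution processes in random environment.
\textit{Electron. J. Probab.} \textbf{24}. arXiv:1802.02362.

Bansaye, V., Kurtz, T.G. and Simatos, F. (2016). Tightness for
processes with fixed points of discontinuities and applications in
varying environment. \textit{Electron. Commun. Probab.} \textbf{21}.
arXiv:1409.5215.

Bansaye, V. and Simatos, F. (2015). On the scaling limits of
Galton-Watson processes in varying environment. \textit{Electron. J.
Probab.} \textbf{20}, no.~75.

Billingsley, P. (1999). \textit{Convergence of Probability Measures},
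2nd edn. Wiley, New York.

Borovkov, K. (2002). A note on diffusion-type approximation to
branching processes in random environments. \textit{Theory Probab.
Appl.} \textbf{47}, 132--138.

Caballero, M.E., P\'erez Garmendia, J.L. and Uribe Bravo, G. (2013). A
Lamperti-type representation of continuous-state branching processes
with immigration. \textit{Ann. Probab.} \textbf{41}, 1585--1627.

Duffie, D., Filipovi\'c, D. and Schachermayer, W. (2003). Affine
processes and applications in finance. \textit{Ann. Appl. Probab.}
\textbf{13}, 984--1053.

Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes:
Characterization and Convergence}. Wiley, New York.

Fang, R. and Li, Z. (2022). Construction of continuous-state branching
processes in varying environments. \textit{Ann. Appl. Probab.}
\textbf{32}, 3645--3673.

Fang, R., Li, Z. and Liu, J. (2022). A scaling limit theorem for
Galton-Watson processes in varying environments. arXiv:2204.06339.

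Grimvall, A. (1974). On the convergence of sequences of branching
processes. \textit{Ann. Probab.} \textbf{2}, 1027--1045.

He, H., Li, Z. and Xu, W. (2018). Continuous-state branching processes
in L\'evy random environments. \textit{J. Theoret. Probab.}
\textbf{31}, 1952--1974.

Jacod, J. and Shiryaev, A.N. (2003). \textit{Limit Theorems for
Stochastic Processes}, 2nd edn. Springer, Berlin.

Kawazu, K. and Watanabe, S. (1971). Branching processes with
immigration and related limit theorems. \textit{Theory Probab. Appl.}
\textbf{16}, 36--54.

Kurtz, T.G. (1978). Diffusion approximations for branching processes.
In \textit{Branching Processes}, Adv. Probab. Related Topics
\textbf{5}, Dekker, New York, 269--292.

Lemmens, B. and Nussbaum, R. (2012). \textit{Nonlinear
Perron-Frobenius Theory}. Cambridge University Press.

Li, Z. (2006). A limit theorem of discrete Galton-Watson branching
processes with immigration. \textit{J. Appl. Probab.} \textbf{43},
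289--295.

Li, Z. and Zhang, J. (2025). Two-type continuous-state branching
processes in varying environments. arXiv:2502.02852.

Ma, C. (2009). A limit theorem of two-type Galton-Watson branching
processes with immigration. \textit{Statist. Probab. Lett.}
\textbf{79}, 1710--1716.

Palau, S. and Pardo, J.C. (2017). Continuous state branching processes
in random environment: the Brownian case. \textit{Stochastic Process.
Appl.} \textbf{127}, 957--994.
\par}

\end{document}
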